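\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\texttt{OPT}}
\newcommand{\Shrink}{\texttt{Shrink}}
\newcommand{\eps}{\epsilon}
\newcommand{\dmax}{d_{\max}}
\newcommand{\Lmax}{\Lambda_{\max}}

\title{Load-Dependent Costs and Outliers:\\
The Universal Facility Location Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the universal facility location problem, the cost of each facility is an
arbitrary nondecreasing function of the demand it serves. Since 2018, the best
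approximation ratio known for this problem has been $5+\eps$. We give a
deterministic polynomial-time algorithm with ratio $3.27$. It is a local search
on a potential built from convex envelopes of the cost functions. Its main move
is found by a rule resembling the 2-Chance Greedy Algorithm of
Candogan and Feng, in which new capacity collects two offers and has to cover
twice its cost. We then obtain the same ratio when a prescribed amount of demand
may be left unserved, with no violation of the capacities or of this budget.
With outliers, the best previous ratio we know of is $60/11+\eps\approx5.455$,
and it applies only to the special case of hard capacities.
\end{abstract}

\section{Introduction}

The cost of running a facility usually depends on how much demand it serves.
A warehouse comes in several sizes, a clinic hires in shifts, and a depot may
have a hard limit on its throughput. The \emph{universal facility location
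problem} (UniFL) of \citet{MP03} captures all of these by giving every site its
own nondecreasing cost function. It contains the uncapacitated,
soft-capacitated, hard-capacitated and concave-cost problems.

\citet{MP03} gave a $(7.88+\eps)$-approximation for the UniFL. The ratio was
lowered to $6.702$ by \citet{Vyg07}, to $5.83$ by \citet{ATR15}, and to $5+\eps$
by \citet{BGG18}. All of these algorithms use local search. Less is known when
some demand may be discarded as outliers. \citet{Dab26} recently obtained the
ratio $60/11+\eps$ for hard capacities with outliers. We know of no constant
ratio for general cost functions with outliers.

\subsection{Our contributions and techniques}

\begin{quote}
\emph{\textbf{(Main Result)} For every fixed $\eps>0$, the UniFL has a
deterministic polynomial-time algorithm with approximation ratio
$235/72+\eps$, and hence one with ratio $3.27$ (Theorem~\ref{thm:main}). The
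same holds for the UniFL with outliers (Theorem~\ref{thm:outliers}).}
\end{quote}

A local search analysis has to explain why an expensive facility is not shrunk.
If other facilities have spare room, its clients can be rerouted to them, as in
the uncapacitated analysis of \citet{AGKMMP04}. Full facilities are the
obstacle. We therefore add to the objective a convex \emph{price} on the load of
each site. A nearly full site then rewards every move that takes demand away
from it, and these rewards account for its cost. Any other site has room that
the analysis can use.

\paragraph{Two chances for new capacity.}
Shrinking one site may require upgrading many others, and finding the best such
move is as hard as the UniFL itself. We search for it with a rising-price greedy procedure like the one that
\citet{CF23} introduced for uncapacitated facility location with mobility data.
In their 2-Chance Greedy Algorithm, an individual who is already connected may
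bid again, and opening costs are doubled to compensate. In our procedure, a
price rises on the demand that has to leave the shrunk site. Each possible
upgrade collects a \emph{direct offer}, to which clients who are already served
also contribute. It collects a second, \emph{relay offer} for the same capacity.
The upgrade is bought when the two offers cover twice its cost. The result is
nearly as good as the average of two comparison plans
(Lemma~\ref{lem:shrink}).

\paragraph{A factor-revealing program of constant size.}
The charge to a facility of the optimal solution depends on all the current
facilities that send demand to it, and there may be arbitrarily many of them.
In a step that resembles the solution-dependent batching of \citet{CF23}, we choose a pivot
from the solution at hand and aggregate the other facilities around it. This
leaves a program in three variables that is valid for instances of every size.
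We solve it by hand, so no proof in this paper relies on a computer.

\paragraph{Extension to outliers.}
We price discarded demand with a logarithmic barrier. Near the current solution
the barrier behaves like a linear penalty, and the penalty terms cancel in the
analysis. No merging of two solutions is needed, and the ratio does not change.

\paragraph{What we do not prove.}
We do not determine the optimal ratio. The best lower bound we know is still the
$1.463$ of \citet{GK99}. Also, the exponent of our running time grows as $\eps$
decreases.

\paragraph{Organization.}
Section~\ref{sec:prelim} defines the model and the potential.
Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:analysis}
bounds its ratio. Appendix~\ref{apx:outliers} treats outliers.
Appendix~\ref{apx:proofs} proves the guarantee of the 2-chance procedure.

\subsection{Further related work}

For hard capacities, local search was analyzed by \citet{KPR00}, \citet{PTW01},
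\citet{ZCY05} and \citet{BGG12}, the last of whom obtained $5+\eps$. We use the
path decomposition common to this line of work. LP-based constant ratios are due
to \citet{ASS17} and \citet{Kao23}. Two special cases have ratio $3+\eps$, which
we do not improve: uniform capacities \citep{ALBGGGJ13}, and uniform opening
costs with or without outliers \citep{FW26}. For the uncapacitated problem, the
threshold $1.463$ has now been attained; see \citet{HMM26} and the references
there.

Several of our tools are borrowed. Local search on a modified objective goes
back to \citet{KMSV98}. Spreading an opening cost over the capacity is standard
for soft capacities \citep{JV01,MYZ06}. Collecting reassignment gains inside a
closing move is an idea of \citet{ALBGGGJ13} and \citet{BGG12}. Doubling the
costs in a greedy algorithm, so as to keep half of a submodular gain, is the
cost-scaled greedy of \citet{NET21}. Our procedure needs a version on a lattice
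that also meets a covering constraint, and Lemma~\ref{lem:lattice} is a standard
lattice argument \citep{Top98}. Finally, inequality \eqref{eq:signed} has the
signed form that \citet{Dab26} identified as the key to handling outliers.

\section{Preliminaries}\label{sec:prelim}

There are $m$ sites and a set of clients in a metric space with distance $d$.
Client $j$ has an integer demand $w_j>0$. Site $i$ has a finite \emph{menu}
$U_i$ of nonnegative integer capacities, with $0\in U_i$, and a nondecreasing
cost $f_i:U_i\to\mathbb R_+$ with $f_i(0)=0$. Costs and distances are rational,
and we scale them to integers. Let $\dmax$ be the largest distance.

A \emph{configuration} is a vector $u\in\prod_iU_i$. An \emph{assignment} for
$u$ is a vector $x\ge0$ with $\sum_ix_{ij}=w_j$ whose loads
$\ell_i=\sum_jx_{ij}$ satisfy $\ell_i\le u_i$. The goal is to minimize
\[
f(u)+d(x),\qquad\text{where}\quad f(u)\triangleq\sum_if_i(u_i),\quad
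d(x)\triangleq\sum_{i,j}d(i,j)\,x_{ij}.
\]
Demand may be split, but every feasible configuration has an integral optimal
assignment. One flow computation tests whether the optimal cost $\OPT$ is zero,
so we assume $\OPT\ge1$. We also assume that $1/\eps$ is an integer.

Menus describe arbitrary nondecreasing costs of integer loads. If $f_i$ is given
as a table, list every load of finite cost. If it is given by a value oracle,
round its values up to powers of $1+\eps$ and find the largest load for each
value by binary search. This loses a factor $1+\eps$.

\paragraph{Prices.}
Fix the constants
\[
\alpha=\tfrac89,\qquad \beta=\tfrac{25}{18},\qquad \kappa=\tfrac{16}{25},
\qquad\text{so that}\quad \beta=\alpha+\tfrac12\quad\text{and}\quad\beta\kappa=\alpha .
\]
For $c\in U_i$, let $E_{i,c}:[0,c]\to\mathbb R_+$ be the lower convex envelope
of the points $(c',f_i(c'))$ with $c'\in U_i$ and $c'\le c$. The \emph{price
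function} is $P_{i,c}\triangleq\kappa E_{i,c}$. Let $p_{i,c}(y)$ be its right
slope, with $p_{i,c}(y)=\infty$ for $y\ge c$. Its convex conjugate is
\[
h_{i,c}(\pi)\triangleq\int_0^\infty\bigl(\pi-p_{i,c}(y)\bigr)^+\,dy .
\]

\begin{lemma}\label{lem:envelope}
\textup{(i)} $E_{i,c}$ is convex and nondecreasing. It is at most $f_i$ on the
menu, with equality at its vertices, which include $0$ and $c$. If $a$ is a
vertex, then $E_{i,a}=E_{i,c}$ on $[0,a]$.

\textup{(ii)} If $c\le c'$, then $p_{i,c'}\le p_{i,c}$. Hence
$P_{i,c'}\le P_{i,c}$ on $[0,c]$, and $h_{i,c'}-h_{i,c}$ is nonnegative and
nondecreasing.
\end{lemma}
\begin{proof}
Part (i) follows from the definition and from $f_i\ge f_i(0)=0$. For (ii), add
points on the right one at a time. The new envelope follows the old one up to a
vertex and then runs straight to the new point. The slope of this last segment
is at most the old slope to the right of that vertex, and the old slopes only
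increase from there.
\end{proof}

\paragraph{The potential.}
For a configuration $u$, define
\[
K(u)\triangleq\min_x\Bigl\{d(x)+\sum_iP_{i,u_i}(\ell_i)\Bigr\},\qquad
\Phi(u)\triangleq\alpha f(u)+K(u),
\]
where $x$ ranges over the assignments for $u$, and $K(u)=\infty$ if there is
none. This is a minimum-cost flow problem. We call the minimized expression the
\emph{priced cost} of $x$.

\begin{example}
Suppose a site has menu $\{0,a,a+1\}$ with costs $0,0,1$, and is full. A flat
price of cost over capacity would reward the removal of its one expensive unit
by only $\kappa/(a+1)$. The envelope rewards it by $\kappa$. Now add an entry of
cost $2$ with enormous capacity. The envelope of the whole menu becomes almost
flat, which is why $E_{i,c}$ ignores the entries above $c$.
\end{example}

Let $x$ attain $K(u)$. To \emph{trim} $(u,x)$, lower each $u_i$ to the smallest
vertex of $E_{i,u_i}$ that is at least $\ell_i$. By Lemma~\ref{lem:envelope},
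$x$ remains optimal and $\Phi$ does not increase. Afterwards, every site with
$\ell_i>0$ has a vertex $a_i<\ell_i$ such that $E_{i,u_i}$ is linear on
$[a_i,u_i]$.

\section{The 2-Chance Local Search Algorithm for the UniFL}\label{sec:alg}

\paragraph{Overview of the algorithm.}
The algorithm decreases $\Phi$ with two kinds of moves. The first changes the
capacity of a single site. The second, $\Shrink(u,s,b)$, lowers the capacity of
site $s$ to $b$ and then buys upgrades to restore feasibility. An \emph{upgrade}
of a configuration raises the capacity of one site to a larger menu entry.

To choose the upgrades, place a temporary \emph{depot} of unlimited capacity at
the location of $s$. The depot charges $\lambda$ for each unit of demand it
receives. It refunds $\lambda$ for each unit it relays to a site, and these two
amounts need not be equal. For a configuration $v$, let
\[
K_\lambda(v)\triangleq\min\Bigl\{d(x)+\sum_j\bigl(d(s,j)+\lambda\bigr)\bar x_j
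+\sum_i\bigl(d(s,i)-\lambda\bigr)e_i+\sum_iP_{i,v_i}(\ell_i+e_i)\Bigr\}.
\]
The minimum is over $x,\bar x,e\ge0$ with $\sum_ix_{ij}+\bar x_j=w_j$ and
$\ell_i+e_i\le v_i$. The gain available from relaying alone is
\[
H_\lambda(v)\triangleq\sum_ih_{i,v_i}\bigl(\lambda-d(s,i)\bigr).
\]
We raise $\lambda$ continuously and respond to one event.

\begin{quote}
\textbf{Event.} For some upgrade $v'$ of the current configuration $v$,
\begin{equation}\label{eq:event}
\underbrace{K_\lambda(v)-K_\lambda(v')}_{\text{direct offer}}
+\underbrace{H_\lambda(v')-H_\lambda(v)}_{\text{relay offer}}
\ \ge\ 2\alpha\bigl(f(v')-f(v)\bigr).
\end{equation}
\end{quote}

When the event occurs, we buy $v'$. The last upgrade needed may be much larger
than necessary, so we first guess the most expensive upgrades.
Algorithms~\ref{alg:shrink} and~\ref{alg:main} give the details.

\begin{algorithm}[ht]
\caption{$\Shrink(u,s,b)$}\label{alg:shrink}
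let $u^0$ be $u$ with $u_s$ lowered to $b$\;
\For{each configuration $v^0\ge u^0$ that differs from $u^0$ in at most $1/\eps$ sites}{
 for each $i$, let $v_i^+$ be the largest $c\in U_i$ with
 $f_i(c)\le f_i(v_i^0)+\eps\bigl(f(v^0)-f(u^0)\bigr)$\;
 set $v\gets v^0$ and $\lambda\gets-\dmax$, and record $v$\;
 \While{$v\ne v^+$}{
  raise $\lambda$, possibly by zero, until some upgrade $v'\le v^+$ satisfies \eqref{eq:event}\;
  set $v\gets v'$ and record $v$\;
 }
}
\Return the recorded configuration with the smallest $\Phi$\;
\end{algorithm}

\begin{algorithm}[ht]
\caption{2-Chance Local Search}\label{alg:main}
\For{each power of two $\Omega\ge1$, up to twice the cost of some feasible solution}{
 ignore all menu entries of cost above $\Omega$, and set $\tau\gets\eps\Omega/m$\;
 let $u$ be the largest configuration, and skip this $\Omega$ if $\Phi(u)>(m+1)\Omega$\;
 compute $x$ attaining $K(u)$, and trim $(u,x)$\;
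 \While{a single-site change or a call $\Shrink(u,s,b)$ yields $u'$ with $\Phi(u')<\Phi(u)-\tau$}{
  set $u\gets u'$, compute $x$ attaining $K(u)$, and trim $(u,x)$\;
 }
 record $u$ with an integral assignment of minimum distance cost\;
}
\Return the cheapest recorded solution\;
\end{algorithm}

\paragraph{Connection to the 2-Chance Greedy Algorithm.}
The parameter $\lambda$ plays the role of the rising budget of the unconnected
individuals in \citet{CF23}, and the factor $2$ in \eqref{eq:event} resembles their
opening cost scalar. There, an individual can pay through each of her two
locations. Here, a unit of capacity is paid for through each of two routes. The
guarantee accordingly averages the best direct plan with a plan of the following
kind.

\begin{definition}\label{def:relay}
Let $v^*\ge u^0$. A \emph{relay plan} for $v^*$ assigns all demand to the sites
and the depot, with loads $\ell_i\le u_i^0$ at the sites. It also specifies
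amounts $e_i\ge0$ that sum to the load of the depot and satisfy
$\ell_i+e_i\le v_i^*$. Its cost is the total distance of the assignment plus
\[
\sum_i\Bigl[P_{i,u_i^0}(\ell_i)+e_i\,d(s,i)+P_{i,v_i^*}(\ell_i+e_i)-P_{i,v_i^*}(\ell_i)\Bigr].
\]
\end{definition}

\begin{lemma}\label{lem:shrink}
For fixed $\eps$, $\Shrink(u,s,b)$ runs in polynomial time. If $v^*\ge u^0$ has
a relay plan of cost $R$, the returned configuration has potential at most
\[
\alpha f(v^*)+\eps\alpha\bigl(f(v^*)-f(u^0)\bigr)+\tfrac12K(v^*)+\tfrac12R .
\]
\end{lemma}

The proof is in Appendix~\ref{apx:proofs}.

\section{Obtaining an Approximation Ratio via a Factor-Revealing Program}
\label{sec:analysis}

\begin{theorem}\label{thm:main}
For fixed $\eps$, Algorithm~\ref{alg:main} runs in polynomial time and has
approximation ratio at most $235/72+10\eps$. For $\eps=1/2000$, this is below
$3.27$.
\end{theorem}

The theorem follows from a bound on local optima.

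\begin{lemma}\label{lem:local}
Let $(u,x)$ be trimmed, and suppose that no move decreases $\Phi$ by more than
$\tau$. Then every solution $(u^*,x^*)$ satisfies
\[
f(u)+d(x)\le\Bigl(\frac{235}{72}+2\eps\Bigr)f(u^*)+\frac{13}{4}\,d(x^*)+4m\tau .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each value of $\Omega$ leads to at most $m(m+1)/\eps$ iterations, and each
iteration takes polynomial time by Lemma~\ref{lem:shrink}. Consider $\Omega$
with $\OPT\le\Omega\le2\,\OPT$. An optimal solution $(u^*,x^*)$ uses no ignored
entry. By Lemma~\ref{lem:envelope}, the largest configuration has potential at
most $\alpha m\Omega+d(x^*)+\kappa f(u^*)\le(m+1)\Omega$, so this $\Omega$ is
not skipped. Lemma~\ref{lem:local} applies with $4m\tau\le8\eps\,\OPT$.
\end{proof}

We prove Lemma~\ref{lem:local} in four steps. Let $\ell_i$ and $\ell_i^*$ be the
loads of $x$ and $x^*$. Write $F_i=f_i(u_i)$, $F_i^*=f_i(u_i^*)$,
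$E_i=E_{i,u_i}$ and $P_i=P_{i,u_i}$.

\paragraph{Step 1: paths, origins and sinks.}
For each client $j$ and sites $i,i'$, draw an arc from $i$ to $i'$ that carries
$x_{ij}x^*_{i'j}/w_j$ units of $j$'s demand. Its \emph{old length} is $d(i,j)$
and its \emph{new length} is $d(i',j)$. Site $i$ has outflow $\ell_i$ and inflow
$\ell_i^*$. Decompose this flow into cycles, including loops, and paths. The
paths run from \emph{sources}, where $\ell_i>\ell_i^*$, to \emph{sinks}, where
$\ell_i<\ell_i^*$.

To \emph{shift} part of a path or cycle is to move that amount of demand from
the tail to the head of each of its arcs. Disjoint parts can be shifted
simultaneously, and only the loads at the endpoints of paths change. Since $x$
attains $K(u)$, the old length of every cycle is at most its new length.

Call site $i$ \emph{oversized} if $u_i^*<\ell_i$. Every oversized site is a
source. If $i$ is not oversized, then
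\begin{equation}\label{eq:site}
\alpha F_i\le(\alpha+\kappa)F_i^*+\tau .
\end{equation}
This is trivial if $u_i\le u_i^*$. Otherwise, lower $u_i$ to $u_i^*$ and keep
$x$. This move saves $\alpha(F_i-F_i^*)$ and adds at most
$P_{i,u_i^*}(\ell_i)\le\kappa F_i^*$ in price.

For a source $i$, set $b_i=\max\{a_i,u_i^*\}$ if $i$ is oversized, and
$b_i=\ell_i$ otherwise. Divide the paths leaving $i$, splitting paths if
necessary, into two groups, which we call \emph{origins}. Empty groups are
omitted.
\begin{itemize}
\item The \emph{upper origin} has total amount $\ell_i-b_i$. Its price is the
slope of $P_i$ on $[b_i,u_i]$, where $P_i$ is linear.
\item The \emph{lower origin} has total amount $b_i-\ell_i^*$. Its price is the
average slope of $P_i$ on $[\ell_i^*,b_i]$.
\end{itemize}
We write $o$ for an origin and $p_o$ for its price. We identify an upper origin
with its site $s$. For a sink $t$, let $\hat u_t=\max\{u_t,u_t^*\}$ and
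$\Delta_t=(F_t^*-F_t)^+$, and let $p_t$ be the average slope of
$P_{t,\hat u_t}$ on $[\ell_t,\ell_t^*]$. Then
\begin{equation}\label{eq:sinkprice}
(\ell_t^*-\ell_t)\,p_t\le\kappa F_t^* .
\end{equation}
Convexity and Lemma~\ref{lem:envelope} give three pricing rules, which can be
applied together.
\begin{itemize}
\item Removing parts of the origins of a site saves at least $p_o$ per unit of
origin $o$.
\item Adding up to $u_s-\ell_s$ units to an oversized site $s$ costs at most
$p_s$ per unit.
\item Upgrading a sink to $\hat u_t$ raises $f$ by $\Delta_t$. Adding up to
$\ell_t^*-\ell_t$ units to it then raises its price by at most $p_t$ per unit.
\end{itemize}

Let $y_{ot}$ be the total amount on the paths from $o$ to $t$. Let $c_{ot}$ and
$c_{ot}^*$ be their average old and new lengths. Whenever we shift part of this
amount, we take the same fraction of each path. We only consider pairs with
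$y_{ot}>0$. By the triangle inequality, the site of $o$ is within distance
$c_{ot}+c_{ot}^*$ of $t$. The \emph{gain} of the pair is
\[
g_{ot}\triangleq\bigl(c_{ot}-c_{ot}^*+p_o-p_t\bigr)^+ .
\]

Finally, each origin receives a weight. An upper origin $s$ has \emph{fill}
$\rho_s=(\ell_s-b_s)/(u_s-b_s)\in(0,1]$, and is \emph{light} if $\rho_s<1/4$.
All other origins, including the lower ones, are \emph{heavy}. Set
\[
z_o\triangleq\begin{cases}
1&\text{if $o$ is light},\\
1-\rho_o&\text{if $o$ is a heavy upper origin},\\
0&\text{if $o$ is a lower origin}.
\end{cases}
\]
Heavy origins have $z_o\le3/4$. We will test the move $\Shrink(u,s,b_s)$ with
weight $z_s$.

\paragraph{Step 2: batching around a pivot.}
Fix a sink $t$, and consider the origins $s$ with $z_s>0$ and $y_{st}>0$. When
$s$ is shrunk, we send as much of $y_{st}$ as we can to the spare room of the
other such origins. Define
\[
\gamma_{st}\triangleq\frac{(1-\rho_s)\,y_{st}}{\rho_sz_s}.
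\]
Choose symmetric numbers $q_t(s,s')=q_t(s',s)\ge0$ for $s\ne s'$, with maximum
sum, subject to
\begin{equation}\label{eq:q}
q_t(s,s')\le z_sz_{s'}\min\{\gamma_{st},\gamma_{s't}\},\qquad
Q_{st}\triangleq\sum_{s'}q_t(s,s')\le z_sy_{st}.
\end{equation}
Let $\phi_{st}\triangleq z_s-Q_{st}/y_{st}\in[0,z_s]$, and let $\phi_{ot}=0$
when $z_o=0$. The \emph{active set} $A_t\triangleq\{s:\phi_{st}>0\}$ consists of
the origins whose shrinking requires an upgrade of $t$. We summarize it by three
numbers, where a maximum over the empty set is $0$:
\[
Z_t\triangleq\sum_{s\in A_t}z_s,\qquad
\phi_t\triangleq\max_{s\in A_t}\phi_{st},\qquad
\xi_t\triangleq\max_{s\in A_t\text{ heavy}}\Bigl(\frac{z_s}{2}-\phi_{st}\Bigr)^+ .
\]
Step 4 charges $F_t^*$ with the factor
\[
\Gamma(Z,\phi,\xi)\triangleq\beta+\xi+\frac Z2+1+\frac{(\phi-\frac12)^+}{\beta},
\]
evaluated at $(Z_t,\phi_t,\xi_t)$. Our factor-revealing program maximizes
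$\Gamma$ over the nonnegative triples that satisfy one of the following:
\[
\begin{array}{ll}
\texttt{(FR.i)}& Z\le1,\quad \phi\le\frac12,\quad \xi\le\frac38;\\[4pt]
\texttt{(FR.ii)}& Z\le1,\quad \frac12\le\phi\le\frac34,\quad \xi\le\frac{1-\phi}{2};\\[4pt]
\texttt{(FR.iii)}& Z=1+\zeta,\quad \phi\le\max\{\frac12,1-3\zeta\},\quad
\xi\le\frac\zeta2\quad\text{for some }\zeta\in[0,\frac13].
\end{array}
\]

\begin{lemma}\label{lem:FR}
For every sink $t$, the triple $(Z_t,\phi_t,\xi_t)$ is feasible for this
program. The optimal value of the program is $\beta+15/8=235/72$.
\end{lemma}
\begin{proof}
If $A_t$ is empty, \texttt{(FR.i)} holds. Otherwise, let the pivot $s$ minimize
$\gamma_{st}$ over $A_t$. For two members of $A_t$, the first constraint in
\eqref{eq:q} is tight, since otherwise their entry could be increased. Therefore
\begin{equation}\label{eq:pivot}
z_s\gamma_{st}(Z_t-z_s)\le Q_{st}<z_sy_{st}.
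\end{equation}

Suppose the pivot is heavy. Then $\gamma_{st}=y_{st}/\rho_s$, so
\eqref{eq:pivot} gives $Z_t<z_s+\rho_s=1$. Thus every member is heavy, and
$\phi_t\le3/4$ and $\xi_t\le3/8$. If $\phi_t\le1/2$, then \texttt{(FR.i)} holds.
Otherwise, the member attaining $\phi_t$ contributes nothing to $\xi_t$. The
other members have total weight at most $1-\phi_t$, so \texttt{(FR.ii)} holds.

Suppose the pivot is light, and let $\zeta=Z_t-1$ be the total weight of the
other members. Since $\gamma_{st}>3y_{st}$, \eqref{eq:pivot} gives $\zeta<1/3$
and $\phi_{st}\le1-3\zeta$. Every other member $s'$ has
$\phi_{s't}\le z_{s'}\le\zeta$, so \texttt{(FR.iii)} holds.

It remains to maximize $\Gamma-\beta-1$. Under \texttt{(FR.i)} the maximum is
$\frac12+\frac38=\frac78$. Under \texttt{(FR.ii)} it is attained at
$\phi=\frac34$ and equals $\frac12+\frac18+\frac9{50}=0.805$. Under
\texttt{(FR.iii)} the value is at most
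$\frac12+\zeta+\frac{18}{25}(\frac12-3\zeta)^+$. This bound is convex in
$\zeta$, and equals $0.86$ and $\frac56$ at the two endpoints.
\end{proof}

\paragraph{Step 3: the test moves.}
For a sink $t$, upgrade $t$ to $\hat u_t$ and shift all paths into $t$ from the
origins with $g_{ot}>0$. Local optimality and the pricing rules give
\begin{equation}\label{eq:add}
\sum_oy_{ot}g_{ot}\le\alpha\Delta_t+\tau .
\end{equation}

Next, fix an origin $s$ with $z_s>0$. Let $T_s=\{t:s\in A_t\}$, and define
\begin{gather*}
\delta_s\triangleq f_s(b_s)-E_s(b_s)\ge0,\qquad
S_s\triangleq\alpha\bigl(F_s-f_s(b_s)\bigr)-\kappa\delta_s,\qquad
e_{st}\triangleq y_{st}-\frac{Q_{st}}{z_s}=\frac{\phi_{st}\,y_{st}}{z_s},\\
X_s\triangleq\sum_t\sum_{s'}\frac{q_t(s,s')}{z_s}
\bigl(c_{st}^*-c_{st}+c_{s't}^*+c_{s't}+p_{s'}-p_s\bigr).
\end{gather*}
Note that $e_{st}=0$ for $t\notin T_s$.

\begin{lemma}\label{lem:close}
For every origin $s$ with $z_s>0$,
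\begin{equation}\label{eq:close}
S_s+\frac12\sum_{t\in T_s}\sum_{o\ne s}y_{ot}g_{ot}
\le X_s+\sum_{t\in T_s}\Bigl[(1+\eps)\alpha\Delta_t+e_{st}\bigl(c_{st}^*+p_t-p_s\bigr)\Bigr]+\tau .
\end{equation}
\end{lemma}
\begin{proof}
Let $u^0$ be $u$ with $u_s$ lowered to $b_s$. Let $v^*$ be $u^0$ with each
$t\in T_s$ raised to $\hat u_t$. We build an assignment and a relay plan for
$v^*$. Both remove the whole upper origin from site $s$, which changes its price
by
\[
P_{s,b_s}(b_s)-P_s(\ell_s)=\kappa\delta_s-(\ell_s-b_s)\,p_s .
\]
Below we account for the term $-p_s$ one unit at a time.

Both plans begin with the same \emph{rerouting}. For every $t$ and $s'$, shift
$q_t(s,s')/z_s$ units of the paths from $s$ to $t$, but send the demand on the
last arc to $s'$ instead of $t$. This adds at most
$d(t,s')\le c_{s't}+c_{s't}^*$ per unit. By \eqref{eq:q}, site $s'$ receives at
most
\[
\sum_tz_{s'}\gamma_{s't}\le\frac{1-\rho_{s'}}{\rho_{s'}}(\ell_{s'}-b_{s'})=u_{s'}-\ell_{s'},
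\]
so the rerouting is feasible. It changes the priced cost by at most $X_s$.

For the assignment, shift the remaining $e_{st}$ units into each $t\in T_s$.
Also shift all paths into such $t$ from the origins $o\ne s$ with $g_{ot}>0$. No
sink exceeds the load $\ell_t^*$. If the lower origin of site $s$ takes part,
its pricing rule remains valid, because lowering $u_s$ only increases slopes.
Hence
\[
K(v^*)-K(u)\le\kappa\delta_s+X_s+\sum_{t\in T_s}
\Bigl[e_{st}\bigl(c_{st}^*-c_{st}+p_t-p_s\bigr)-\sum_{o\ne s}y_{ot}g_{ot}\Bigr].
\]

For the relay plan, move $\sum_te_{st}$ units from site $s$ to the depot, which
changes no distance. Then relay $e_{st}$ units to each $t\in T_s$. Since
$d(s,t)\le c_{st}+c_{st}^*$, the cost $R$ of this plan satisfies
\[
R-K(u)\le\kappa\delta_s+X_s+\sum_{t\in T_s}e_{st}\bigl(c_{st}^*+c_{st}+p_t-p_s\bigr).
\]
In the average of the two bounds, the terms $e_{st}c_{st}$ cancel. The output of
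$\Shrink(u,s,b_s)$ has potential at least $\Phi(u)-\tau$, so
Lemma~\ref{lem:shrink} gives \eqref{eq:close}.
\end{proof}

\paragraph{Step 4: summing the inequalities.}
Multiply \eqref{eq:close} by $z_s$, multiply \eqref{eq:add} by
$\beta+\xi_t-Z_t/2\in(0,2)$, and add everything up. By the symmetry of $q_t$,
\[
\sum_sz_sX_s=2\sum_{s,t}Q_{st}c_{st}^*=2\sum_{o,t}(z_o-\phi_{ot})\,y_{ot}c_{ot}^* .
\]
On the left, $y_{ot}g_{ot}$ has coefficient $\beta+\xi_t-z_o/2$ if $o\in A_t$,
and $\beta+\xi_t$ otherwise. By the definition of $\xi_t$, and because
$\beta-\frac12=\alpha$, this coefficient is at least
\[
W_{ot}\triangleq\begin{cases}
\alpha&\text{if $o$ is light},\\
\max\{\alpha,\ \beta-\phi_{ot}\}&\text{if $o$ is heavy}.
\end{cases}
\]
As $g_{ot}\ge0$, we may lower the coefficient to $W_{ot}$ and then use
$g_{ot}\ge c_{ot}-c_{ot}^*+p_o-p_t$. With $V_{ot}\triangleq W_{ot}+\phi_{ot}$
and $Z_t\le2$, we obtain
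\begin{multline}\label{eq:sum}
\sum_sz_sS_s+\sum_{o,t}y_{ot}\bigl(W_{ot}c_{ot}+V_{ot}p_o\bigr)\\
\le\alpha\sum_t\Bigl(\beta+\xi_t+\frac{Z_t}2+2\eps\Bigr)\Delta_t
+\sum_{o,t}y_{ot}\bigl(V_{ot}p_t+(W_{ot}+2z_o-\phi_{ot})c_{ot}^*\bigr)+2m\tau .
\end{multline}
We bound the terms in three groups.

\emph{Connection costs.}
We have $W_{ot}\ge\alpha$ and
\[
W_{ot}+2z_o\le\max\bigl\{\alpha+2,\ \beta+\tfrac32\bigr\}=\tfrac{26}9=\tfrac{13}4\alpha .
\]
Add $\alpha$ times the inequality between the old and new lengths of the cycles.
The connection terms are then at least $\alpha\,d(x)$ on the left, and at most
$\frac{13}4\alpha\,d(x^*)$ on the right.

\emph{Oversized sites.}
Let $s$ be oversized. Heavy origins have $V_{ot}\ge\beta$. Also,
$\beta(\ell_s-b_s)p_s=\alpha\rho_s(F_s-E_s(b_s))$ and
$S_s=\alpha(F_s-E_s(b_s))-(\alpha+\kappa)\delta_s$. So, whether it is light or
heavy, the upper origin contributes at least $S_s$ to the left side, through
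$z_sS_s$ and its price terms. The price terms of the lower origin contribute at
least $\alpha(E_s(b_s)-E_s(\ell_s^*))$. The total is at least
\[
\alpha F_s-\alpha E_s(\ell_s^*)-(\alpha+\kappa)\delta_s
\ \ge\ \alpha F_s-(\alpha+\kappa)F_s^* .
\]
To see the last inequality, note that $E_s(\ell_s^*)\le E_s(u_s^*)\le F_s^*$. If
$b_s=a_s$, then $\delta_s=0$. Otherwise $b_s=u_s^*$ and
$\delta_s=F_s^*-E_s(u_s^*)$. The price terms of the other sources are
nonnegative, and we drop them.

\emph{Sinks.}
We have $V_{ot}\le\beta+(\phi_t-\frac12)^+$. By \eqref{eq:sinkprice}, the price
terms of $t$ are at most $\alpha\bigl(1+(\phi_t-\frac12)^+/\beta\bigr)F_t^*$.

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Insert these bounds into \eqref{eq:sum} and divide by $\alpha$. Add $F_i$ to
both sides for every site that is not oversized, so that the left side is
$f(u)+d(x)$. Apart from the $\tau$ terms, a site $i$ that is not a sink is now
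charged at most $(1+1/\beta)F_i^*=1.72\,F_i^*$, using \eqref{eq:site} when $i$
is not oversized. A sink $t$ is charged at most
\[
F_t+\Bigl(\beta+\xi_t+\frac{Z_t}2+2\eps\Bigr)\Delta_t
+\Bigl(1+\frac{(\phi_t-\frac12)^+}{\beta}\Bigr)F_t^* .
\]
If $F_t\le F_t^*$, this is at most $(\Gamma(Z_t,\phi_t,\xi_t)+2\eps)F_t^*$, and
Lemma~\ref{lem:FR} applies. Otherwise $\Delta_t=0$, and \eqref{eq:site} bounds
the charge by $(2+\frac3{2\beta})F_t^*=3.08\,F_t^*$, plus $\tau/\alpha$. The
$\tau$ terms total at most $3m\tau/\alpha\le4m\tau$.
\end{proof}

\section{Conclusion and Future Directions}

We lowered the approximation ratio of the UniFL from $5+\eps$ to $3.27$, and
showed that allowing outliers does not increase it. The proof combines
convex-envelope prices, a 2-chance rule for buying capacity, and a
factor-revealing program obtained by batching around a pivot.

Three questions remain. First, is the UniFL harder to approximate than the
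uncapacitated problem? Second, Lemma~\ref{lem:shrink} gives the direct plan
weight $1/2$. Can this be raised to $1-1/e$, as results on submodular
maximization suggest? Third, can the enumeration be avoided, so that the running
time is polynomial in $1/\eps$?

\appendix

\section{Extension to the UniFL with Outliers}\label{apx:outliers}

In this variant, the input also contains an integer $k\ge0$, and up to $k$ units
of demand may be rejected at no cost.

\begin{theorem}\label{thm:outliers}
For every fixed $\eps>0$, the UniFL with outliers has a deterministic
polynomial-time algorithm with approximation ratio $235/72+\eps$.
\end{theorem}

We prove the ratio $235/72+O(\eps)$ for all sufficiently small $\eps$. All
hidden constants are absolute.

\paragraph{Preprocessing.}
Guess $\Omega$ with $\OPT\le\Omega\le2\,\OPT$. Also guess the sites that cost
more than $\eps^3\Omega$ in an optimal solution, together with their capacities.
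There are at most $\eps^{-3}$ such sites. Give each of them the menu consisting
of $0$ and its guessed capacity, both at cost zero. At all other sites, delete
the entries that cost more than $\eps^3\Omega$.

Let $B$ be the total guessed cost. The new instance has a solution $(u^*,x^*)$
of cost $\OPT-B$ that rejects $r^*\le k$ units. Any of its solutions costs at
most $B$ more in the original instance. It therefore suffices to find a solution
of the new instance with cost at most $\frac{235}{72}(\OPT-B)+O(\eps\Omega)$.

\paragraph{The barrier.}
Let $\Lmax=\dmax+5\Omega$. For $r\ge0$, let $\Lambda(r)$ be the largest number
of the form $\Lmax(1+\eps)^{-n}$, with $n\ge0$ an integer, such that
\begin{equation}\label{eq:slack}
\Lambda(r)\,(k-r)\le\eps\Omega .
\end{equation}
Put $\psi(r)=\int_0^r\Lambda(y)\,dy$. This function is convex and has
polynomially many linear pieces. Moreover,
$\psi(k)\le\eps\Omega\bigl(1+\ln(1+k\Lmax/(\eps\Omega))\bigr)$. We claim that
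\begin{equation}\label{eq:smooth}
\psi(r+y)-\psi(r)\le\Lambda(r)\,y+4\eps\Lambda(r)|y|
\qquad\text{whenever }\Lambda(r)|y|\le\eps^2\Omega .
\end{equation}
Indeed, let $\chi(r)=\max\{1/\Lmax,\,(k-r)/(\eps\Omega)\}$, so that
$\chi\le1/\Lambda\le(1+\eps)\chi$. Between $r$ and $r+y$, the function $\chi$
changes by at most $\eps/\Lambda(r)$. Hence the slope of $\psi$ stays between
$(1-2\eps)\Lambda(r)$ and $(1+4\eps)\Lambda(r)$, which gives \eqref{eq:smooth}.

\paragraph{The algorithm.}
Add a destination $\bot$ at distance zero from every client. It has fixed
capacity $\sum_jw_j$ and price function $\psi$, and it receives no relays.
Lemma~\ref{lem:shrink} remains valid, since its proof uses the triangle
inequality only for relays. In that proof, $\bot$ has an unconstrained dual
variable and contributes nothing to $H_\lambda$.

Run the loop of Algorithm~\ref{alg:main} with $\tau=\eps^3\Omega/m$, discarding
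the guess if the initial potential exceeds $(m+1)\Omega+\psi(k)$. The correct
guess is not discarded, and the number of iterations is polynomial. For the
final configuration, compute the cheapest integral assignment that rejects at
most $k$ units, if one exists. Return the best solution over all guesses.

\begin{proof}[Proof of Theorem~\ref{thm:outliers}]
Let $(u,x)$ be the local optimum for the correct guess. Let $r$ be the amount it
sends to $\bot$, and write $\Lambda=\Lambda(r)$.

In Step 1, split $\bot$ into a source with outflow $r$ and a sink with inflow
$r^*$, so that it is never inside a path. Paths from $\bot$ to $\bot$ change no
load and are treated as cycles. The other paths from $\bot$ form a heavy origin
with $z_\bot=0$ and $p_\bot=\Lambda$. Below, $t$ denotes a real sink, and Step 2
is applied to real sinks only. Put $Y^-=\sum_ty_{\bot t}$ and
$Y^+=\sum_{o\ne\bot}y_{o\bot}$. Then $Y^--Y^+=r-r^*$.

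\emph{Rejections.}
Shift a small fraction of the paths from a real origin $o$ to $\bot$. The
optimality of $x$ and \eqref{eq:smooth} give
\begin{equation}\label{eq:reject}
N_o\triangleq y_{o\bot}\bigl(c^*_{o\bot}-c_{o\bot}+\Lambda-p_o\bigr)\ge-4\eps\Lambda y_{o\bot}.
\end{equation}

\emph{Upgrades.}
In the move behind \eqref{eq:add}, shift only the fraction
$\theta=\min\{1,\eps^2\Omega/(\Lambda y_{\bot t})\}$ of every chosen path, with
$\theta=1$ if $y_{\bot t}=0$. Then \eqref{eq:smooth} applies, and
$\sum_oy_{ot}g_{ot}\le(\alpha\Delta_t+\tau)/\theta+4\eps\Lambda y_{\bot t}$.
Since $\alpha\Delta_t+\tau\le2\eps^3\Omega$, we get
\begin{equation}\label{eq:add2}
\sum_oy_{ot}g_{ot}\le\alpha\Delta_t+\tau+6\eps\Lambda y_{\bot t}.
\end{equation}
Now $g_{\bot t}\ge\Lambda-c^*_{\bot t}-p_t$. Summing \eqref{eq:add2} over $t$
and using \eqref{eq:sinkprice} yields
\[
(1-6\eps)\Lambda Y^-\le d(x^*)+(\alpha+\kappa)f(u^*)+m\tau\le2\Omega .
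\]
By \eqref{eq:slack}, $\Lambda Y^+\le\Lambda Y^-+\eps\Omega$. Thus
$\Lambda(Y^-+Y^+)=O(\Omega)$.

\emph{Shrinking.}
For $z_s>0$, let $Y_s=y_{s\bot}+\sum_{t\in T_s}y_{\bot t}$. We claim that
\eqref{eq:close} holds after adding
\[
N_s+7\eps\Lambda Y_s+|T_s|\,\tau
\]
to its right side. If $\Lambda Y_s\le\eps^2\Omega$, repeat the proof of
Lemma~\ref{lem:close}, shifting the paths from $s$ to $\bot$ in both plans. The
rejected amount changes by at most $Y_s$, so \eqref{eq:smooth} applies.

If $\Lambda Y_s>\eps^2\Omega$, we do not use $\Shrink$. In this case
$S_s\le\eps^3\Omega\le\eps\Lambda Y_s$. The rerouting alone is feasible for $u$,
so $X_s\ge0$ by the optimality of $x$. Also,
$e_{st}(c^*_{st}+p_t-p_s)\ge-y_{st}g_{st}$. The claim follows from these three
facts, \eqref{eq:reject} for $s$, and \eqref{eq:add2} for every $t\in T_s$.

\emph{Summation.}
Combine the inequalities with the weights of Step 4, and add \eqref{eq:reject}
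with weight $\beta-z_o\ge0$ for each real origin $o$. Every path into $\bot$
then has total weight $\beta$. Every path out of $\bot$ has
$W_{\bot t}=V_{\bot t}=\beta$. Since $\alpha\le\beta\le\frac{13}4\alpha$, all
three groups of bounds in Step 4 remain valid.

The terms with the price $\Lambda$ add up to
$\beta\Lambda(Y^--Y^+)\ge\beta\Lambda(r-k)$ on the left. The new error terms
total $O(\eps\Omega)$, because $\sum_sz_sY_s\le Y^++2Y^-$ and
$\sum_sz_s|T_s|\le2m$. Therefore
\begin{equation}\label{eq:signed}
f(u)+d(x)+\frac\beta\alpha\,\Lambda\,(r-k)\le\frac{235}{72}(\OPT-B)+O(\eps\Omega).
\end{equation}

If $r\le k$, then $x$ is feasible, and \eqref{eq:slack} finishes the proof. If
$r>k$, then $\Lambda=\Lmax\ge5\Omega$, so \eqref{eq:signed} forces $r-k<1$. The
total capacity of the real sites is an integer larger than $\sum_jw_j-k-1$, so
it is at least $\sum_jw_j-k$. We can thus serve $r-k$ more units, at cost at
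most $\dmax(r-k)$. The third term of \eqref{eq:signed} pays for this. In both
cases, the final integral assignment costs no more than the one just described.
\end{proof}

\section{Missing Proofs}\label{apx:proofs}

This appendix proves Lemma~\ref{lem:shrink}. The symbols $\wedge$ and $\vee$
denote the coordinatewise minimum and maximum.

\subsection{Properties of the two offers}

For $y\ge0$, we have $P_{i,c}(y)=\sup_\pi\{\pi y-h_{i,c}(\pi)\}$, where
$P_{i,c}(y)=\infty$ for $y>c$. Linear programming duality therefore gives
\begin{equation}\label{eq:dual}
K_\lambda(v)=\max_{\pi:\ \pi_i\ge\lambda-d(s,i)}\
\sum_jw_j\min\Bigl\{d(s,j)+\lambda,\ \min_i\bigl(d(i,j)+\pi_i\bigr)\Bigr\}
-\sum_ih_{i,v_i}(\pi_i).
\end{equation}
The function $K_\lambda(v)$ is concave and piecewise linear in $\lambda$, and
nonincreasing in $v$. It is the Lagrangian relaxation of the constraint that the
depot relays exactly what it receives. By the triangle inequality, relaying
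never helps under that constraint. Hence
\begin{equation}\label{eq:lagrange}
K(v)=\sup_\lambda K_\lambda(v).
\end{equation}

Define
\[
G_\lambda\triangleq\alpha f-H_\lambda,\qquad
L_\lambda\triangleq K_\lambda+H_\lambda,\qquad
J_\lambda\triangleq G_\lambda+\tfrac12L_\lambda .
\]
The function $G_\lambda(v)=\sum_iG_{\lambda,i}(v_i)$ is separable. Condition
\eqref{eq:event} says exactly that $J_\lambda(v')\le J_\lambda(v)$.

\begin{lemma}\label{lem:lattice}
\textup{(i)} $J_\lambda$ is supermodular:
$J_\lambda(v\wedge v')+J_\lambda(v\vee v')\ge J_\lambda(v)+J_\lambda(v')$.

\textup{(ii)} If $v\le v'$, then $J_\lambda(v')-J_\lambda(v)$ is nonincreasing
in $\lambda$.

\textup{(iii)} If $v\le v'$, then $L_\lambda(v')\le L_\lambda(v)$.
\end{lemma}
\begin{proof}
We first show that
\begin{equation}\label{eq:lattice}
K_{\lambda\vee\lambda'}(v\wedge v')+K_{\lambda\wedge\lambda'}(v\vee v')
\ge K_\lambda(v)+K_{\lambda'}(v').
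\end{equation}
Let $\pi$ and $\pi'$ be optimal in \eqref{eq:dual} for the two terms on the
right. Then $\pi\vee\pi'$ and $\pi\wedge\pi'$ are feasible for the two terms on
the left. The client terms do not decrease in total, because
$\min(y\vee y')+\min(y\wedge y')\ge\min y+\min y'$ for any vectors $y,y'$. For
each site, Lemma~\ref{lem:envelope}(ii) gives
\[
h_{i,v_i\wedge v_i'}(\pi_i\vee\pi_i')+h_{i,v_i\vee v_i'}(\pi_i\wedge\pi_i')
\le h_{i,v_i}(\pi_i)+h_{i,v_i'}(\pi_i').
\]
This proves \eqref{eq:lattice}.

Taking $\lambda=\lambda'$ gives (i), since $f$ and $H_\lambda$ are separable.
Taking $v\le v'$ and $\lambda\le\lambda'$ shows that
$K_\lambda(v)-K_\lambda(v')$ is nondecreasing in $\lambda$. So is
$H_\lambda(v')-H_\lambda(v)$, by Lemma~\ref{lem:envelope}(ii). This gives (ii).

For (iii), let $\pi$ be optimal for $K_\lambda(v')$ and use it for
$K_\lambda(v)$. Since $\pi_i\ge\lambda-d(s,i)$,
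\[
K_\lambda(v)-K_\lambda(v')\ge\sum_i\bigl(h_{i,v_i'}(\pi_i)-h_{i,v_i}(\pi_i)\bigr)
\ge H_\lambda(v')-H_\lambda(v).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:relay}
If $v^*$ has a relay plan of cost $R$, then $L_\lambda(u^0)-H_\lambda(v^*)\le R$
for every $\lambda$.
\end{lemma}
\begin{proof}
Let $\pi$ be optimal for $K_\lambda(u^0)$, and let $\ell_i$ and $e_i$ be as in
Definition~\ref{def:relay}. The client terms in \eqref{eq:dual} are at most the
distance cost of the plan's assignment plus
$\lambda\sum_ie_i+\sum_i\pi_i\ell_i$.

Fix a site $i$. Write $\sigma=\lambda-d(s,i)\le\pi_i$, $p=p_{i,u_i^0}$ and
$p^*=p_{i,v_i^*}\le p$. The integral formula for $h$ gives
\begin{align*}
\pi_i\ell_i-h_{i,u_i^0}(\pi_i)&\le P_{i,u_i^0}(\ell_i)-\int_{\ell_i}^\infty(\sigma-p)^+,\\
h_{i,u_i^0}(\sigma)-h_{i,v_i^*}(\sigma)&\le\int_{\ell_i}^\infty(\sigma-p)^+-\int_{\ell_i}^\infty(\sigma-p^*)^+ .
\end{align*}
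The last integral is at least
$\sigma e_i-P_{i,v_i^*}(\ell_i+e_i)+P_{i,v_i^*}(\ell_i)$. Add these inequalities
over all sites, and use $(\lambda-\sigma)e_i=d(s,i)\,e_i$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:shrink}}

Among the sites where $v^*$ differs from $u^0$, take the $1/\eps$ with the
largest cost increases, or all of them if there are fewer. Consider the
iteration in which $v^0$ agrees with $v^*$ on these sites and with $u^0$
elsewhere. Then $v^0\le v^*\le v^+$, and every upgrade in this iteration raises
$f$ by at most $\eps(f(v^*)-f(u^0))$.

Let $v^0,v^1,\dots,v^N=v^+$ be the recorded configurations, where $v^n$ is
bought at $\lambda_n$. Put $\lambda_0=-\dmax$ and $\lambda_{N+1}=\infty$. The
iteration does reach $v^+$, because every relay offer tends to infinity with
$\lambda$.

\paragraph{Step 1: no upgrade is overpaid.}
We claim that for $\lambda\in[\lambda_n,\lambda_{n+1}]$,
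\begin{equation}\label{eq:stable}
J_\lambda(v')\ge J_\lambda(v^n)\qquad\text{for every upgrade $v'\le v^+$ of $v^n$.}
\end{equation}
For $\lambda\le\lambda_0$, it is optimal to send all demand to the depot and
relay nothing. Both offers then vanish, so the claim holds for $n=0$ at
$\lambda_0$. By continuity, it persists until the next purchase.

At that purchase, $J_\lambda(v^{n+1})=J_\lambda(v^n)$. This equality gives the
claim for $v^{n+1}$ and further upgrades of the same site.
Lemma~\ref{lem:lattice}(i) gives it for upgrades of the other sites.

\paragraph{Step 2: purchases remain paid for.}
We claim that for $\lambda\ge\lambda_n$ and every configuration $\bar v$ with
$v^0\le\bar v\le v^n$,
\begin{equation}\label{eq:paid}
J_\lambda(v^n)\le G_\lambda(\bar v)+\tfrac12L_\lambda(v^0).
\end{equation}
Consider a purchase $n'\le n$, which raises site $i$ from capacity $c_1$ to
$c_2$. Let $c$ be the point of $[c_1,c_2]$ nearest to $\bar v_i$. Let $v$ be
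$v^{n'-1}$ with site $i$ set to $c$.

At $\lambda_{n'}$, Step 1 gives $J(v^{n'})=J(v^{n'-1})\le J(v)$. By
Lemma~\ref{lem:lattice}(ii), $J_\lambda(v^{n'})\le J_\lambda(v)$ also holds at
$\lambda$. Together with Lemma~\ref{lem:lattice}(iii), this gives
\[
J_\lambda(v^{n'})-J_\lambda(v^{n'-1})\le J_\lambda(v)-J_\lambda(v^{n'-1})
\le G_{\lambda,i}(c)-G_{\lambda,i}(c_1).
\]
Summed over all purchases, the right sides telescope to
$G_\lambda(\bar v)-G_\lambda(v^0)$. This proves \eqref{eq:paid}.

\paragraph{Step 3: a bound at every moment.}
Let $\lambda\in[\lambda_n,\lambda_{n+1}]$ and $v=v^n$. By \eqref{eq:stable} and
supermodularity, $J_\lambda(v)\le J_\lambda(v\vee v^*)$. By
Lemma~\ref{lem:lattice}(iii) and the separability of $G_\lambda$,
\[
J_\lambda(v)\le G_\lambda(v\vee v^*)+\tfrac12L_\lambda(v^*)
=J_\lambda(v^*)+G_\lambda(v)-G_\lambda(v\wedge v^*).
\]
Add \eqref{eq:paid} with $\bar v=v\wedge v^*$, and note that
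$2J_\lambda-G_\lambda=\alpha f+K_\lambda$. We obtain
\begin{align}
\alpha f(v)+K_\lambda(v)&\le J_\lambda(v^*)+\tfrac12L_\lambda(v^0)\notag\\
&=\alpha f(v^*)+\tfrac12K_\lambda(v^*)+\tfrac12\bigl(L_\lambda(v^0)-H_\lambda(v^*)\bigr)\notag\\
&\le\alpha f(v^*)+\tfrac12K(v^*)+\tfrac12R\ \triangleq\ M.\label{eq:moment}
\end{align}
The last line uses \eqref{eq:lagrange}, $L_\lambda(v^0)\le L_\lambda(u^0)$, and
Lemma~\ref{lem:relay}.

\paragraph{Step 4: choosing the moment.}
The function $K_\lambda(v^n)$ is increasing for $\lambda\le\lambda_0$. Let
$\mu_n\ge\lambda_0$ be a maximizer, with $\mu_n=\infty$ if the function is
unbounded. Since $v^N\ge v^*$ is feasible, $\mu_N$ is finite. Let $n$ be the
smallest index for which $\mu_n$ is finite and at most $\lambda_{n+1}$.

If $\mu_n\ge\lambda_n$, then \eqref{eq:lagrange} and \eqref{eq:moment} give
$\Phi(v^n)\le M$. Otherwise $n\ge1$ and $\mu_n<\lambda_n<\mu_{n-1}$. By
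concavity, $K_\lambda(v^{n-1})$ is nondecreasing up to $\lambda_n$, so
\[
K(v^n)=K_{\mu_n}(v^n)\le K_{\mu_n}(v^{n-1})\le K_{\lambda_n}(v^{n-1}).
\]
Applying \eqref{eq:moment} to $v^{n-1}$ at $\lambda_n$ yields
\[
\Phi(v^n)\le M+\alpha\bigl(f(v^n)-f(v^{n-1})\bigr)\le M+\eps\alpha\bigl(f(v^*)-f(u^0)\bigr),
\]
which is the claimed bound.

\paragraph{Running time.}
There are polynomially many choices of $v^0$, and each leads to at most
$\sum_i|U_i|$ purchases. It remains to compute the next event.

Let $D$ be a common denominator of all finite slopes. It has polynomially many
bits. The value $K_\lambda(v)$ is a minimum-cost flow in which $\lambda$ appears
only on the arc that carries the net intake of the depot. A simple residual
cycle uses this arc at most once. So the set of $\lambda$ for which a given flow
is optimal is an interval whose finite endpoints are multiples of $1/D$. Hence
$K_\lambda(v)$ is linear between consecutive multiples of $1/D$, and so is
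$H_\lambda(v)$.

For each upgrade, $J_\lambda(v')-J_\lambda(v)$ is monotone in $\lambda$ by
Lemma~\ref{lem:lattice}(ii). It is nonpositive once $\lambda$ exceeds the sum of
$\dmax$, the largest finite slope, and twice the largest cost. Binary search
followed by linear interpolation therefore finds the next event exactly, in
polynomial time. \qed

\end{document}
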